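\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,palatino}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{RefTheorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ps}{\pi^{\sharp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
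\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quantization and reduction of Poisson manifolds]{On quantization and reduction of Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quantization commutes with reduction for Hamiltonian actions of compact connected Lie groups on compact, prequantized and polarized Poisson manifolds, with no restriction on how the Poisson structure degenerates. Singular levels are allowed, and so are one-sided poles of the moment map. The quantization is the index of a Dirac operator, taken in the integers or in the $K$-theory of a groupoid. We also extend the abelian convexity theorem to prequantized Poisson manifolds.
\end{abstract}
\maketitle

\section{Introduction}

A compact symplectic manifold $M$ with a prequantum line bundle and a compatible almost complex structure carries a Dirac operator, whose index $Q(M)$ serves as its geometric quantization. This quantization commutes with reduction. That is, for a Hamiltonian action of a compact connected Lie group $G$,
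\begin{equation}\label{qr}
Q(M)=\sum_\lambda Q(M_\lambda)\,V_\lambda ,
\end{equation}
where $V_\lambda$ is the irreducible representation of highest weight $\lambda$ and $M_\lambda$ is the reduced space at $\lambda$. The formula was conjectured by Guillemin and Sternberg \cite{GS2} and proved in \cite{Me,MS,TZ,P1}.

Guillemin, Miranda and Weitsman \cite{GMW} asked for a theory of geometric quantization of Poisson manifolds, and proposed to reach it through examples. For a $b$-symplectic manifold with a torus action of nonzero modular weight they took the right side of (\ref{qr}), the \emph{formal quantization} of \cite{W}, as a definition. They found that the sum is finite, and conjectured that it is an index. Braverman, Loizides and Song \cite{BLS} proved the conjecture. Lin, Loizides, Sjamaar and Song \cite{LLSS} then showed that quantization commutes with reduction for log symplectic forms with normal crossings. Recently Haj Saeedi Sadegh \cite{HSS} did the same for $b^k$-symplectic forms, at levels where the action is free and under a parity condition which he showed cannot be dropped; see also \cite{GMW2}. In all of this work the Poisson structure is symplectic off a divisor and has a prescribed form along it.

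Our purpose is to prove (\ref{qr}) with no assumption on the degeneracy. We use Vaisman's notion of prequantization \cite{Vai}. A polarization will be a spin$^c$ structure whose isotropy weights are those dictated by the Poisson structure. It may live on $TM$, and then $Q(M)$ is the index of a Fredholm operator. It may also live on the algebroid of a Hausdorff Lie groupoid, and then the multiplicities lie in the $K$-theory of the groupoid, in the spirit of Landsman \cite{La}. Polarizations of the first kind need not exist or be unique. But any symplectic Lie algebroid which is integrated, together with the action, by such a groupoid has a canonical polarization of the second kind.

The main result is Theorem \ref{main}. It says that (\ref{qr}) holds, singular levels included, if the moment map is smooth or more generally has \emph{one-sided} poles. The moment maps of \cite{GMW,BLS,LLSS} are of this type. For a torus we can drop one-sidedness: by Theorem \ref{torus}, the formal quantization equals the index whenever it is finite. This is the conjecture of \cite{GMW} for general polarized Poisson manifolds. Theorem \ref{half} is a version with half-forms, which for a spin manifold requires no polarization.

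One would not expect such results, since moment maps on Poisson manifolds have none of the usual properties. If the Poisson structure is zero, every function is a moment map for the trivial circle action. The key point is Theorem \ref{weights}: on a compact manifold, a prequantization excludes this behavior. Kostant's formula becomes a first order differential equation for the moment map, and a maximum principle forces each component to be locally constant on the corresponding fixed point set. The components are then Morse--Bott functions whose critical sets have symplectic normal bundles, even though the manifold is not symplectic. The convexity theorem of \cite{At,GS1} follows as well (Corollary \ref{convex}).

In other words, the moment map is an abstract moment map in the sense of \cite{GGK}. Localization of the index outside the symplectic setting was developed in \cite{CKT,P1,PV}, and we follow the strategy of Paradan \cite{P1}, using the deformed Dirac operator of Tian and Zhang \cite{TZ}. The numerical criterion in Lemma \ref{criterion} is that of Paradan and Vergne \cite{PV}, which Hochs and Song \cite{HS} treated analytically. We need it on a groupoid and for an arbitrary invariant metric, so we give a direct proof of it and of the other localization results that we use.

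\section{Poisson manifolds}

Throughout, $(M,\pi)$ is a compact Poisson manifold without boundary. We write $\ps:T^*M\to TM$ for the associated bundle map, with the sign for which it inverts $v\mapsto\iota(v)\omega$ in the symplectic case. Its rank may vary in any way.

Let $L\to M$ be a Hermitian line bundle with a Hermitian connection $\nabla^0$. A Hermitian \emph{contravariant connection} on $L$ over an open set $U$ differentiates sections along one-forms. It has the form
\begin{equation}\label{contra}
\nabla_\alpha=\nabla^0_{\ps\alpha}+i\,\alpha(X)
\end{equation}
for a real vector field $X$ on $U$. Following \cite{Vai}, we call it a \emph{prequantization} if
$$[\nabla_\alpha,\nabla_\beta]-\nabla_{[\alpha,\beta]}=-i\,\alpha(\ps\beta),$$
where $[\alpha,\beta]$ is the Koszul bracket. If $\pi$ is invertible, the term $\alpha(X)$ can be absorbed into $\nabla^0$ and we recover the usual notion. In general it cannot.

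Many examples come from a \emph{symplectic algebroid}: a Lie algebroid $A\to M$, with anchor $a$, equipped with a closed nondegenerate section $\omega$ of $\wedge^2A^*$. For $\alpha\in T^*M$ define $\tilde\alpha\in A$ by $\iota(\tilde\alpha)\omega=a^*\alpha$. Then $\ps\alpha=a(\tilde\alpha)$ is a Poisson structure, and an $A$-connection of curvature $-i\omega$ gives the prequantization $\alpha\mapsto\nabla_{\tilde\alpha}$. Regular Poisson structures arise in this way, and so do log, $b^k$- and scattering symplectic structures. We do not assume that $\pi$ is of this kind.

\section{Group actions}

Let $G$ be a compact connected Lie group acting on $M$ and preserving $\pi$. We identify $\fg^*$ with $\fg$ by an invariant inner product. For $\xi\in\fg$, let $\xi_M$ be the generator of the flow $\exp(t\xi)$, and let $M^\xi$ be its zero set. Let $\fg_p$ be the isotropy algebra of $p$, and put $\mu^\xi=\la\mu,\xi\ra$ for any map $\mu$ to $\fg$.

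Let $Z\subset M$ be closed, invariant and nowhere dense, and put $U=M-Z$. Let $\mu:U\to\fg$ be a smooth, proper, equivariant map with
$$\xi_M=\ps\,d\mu^\xi\qquad\text{for all }\xi\in\fg.$$
For $p\in Z$, let $\Sigma_p$ be the set of limits of $\mu/|\mu|$ along sequences tending to $p$. It is nonempty and compact.

\begin{Definition}\label{ham}
We call $M$ a \emph{Hamiltonian $G$-space with poles along $Z$} if
\begin{equation}\label{poles}
\Sigma_p\subset\fg_p^\perp\qquad\text{for all }p\in Z .
\end{equation}
The poles are \emph{one-sided} if each $\Sigma_p$ lies in an open half-space $\{\la\zeta,\cdot\ra>0\}$, where $\zeta$ may depend on $p$.
\end{Definition}

For an ordinary Hamiltonian action $Z$ is empty and there is nothing to check. From now on $M$ is as in Definition \ref{ham}. On sections of an equivariant bundle we write $\cL_\xi$ for the derivative of the action of $\exp(t\xi)$.

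\begin{Definition}
An equivariant Hermitian line bundle $L\to M$ is a \emph{prequantum bundle} if over $U$ it has a prequantization satisfying Kostant's formula
\begin{equation}\label{kostant}
\cL_\xi=-\nabla_{d\mu^\xi}+i\mu^\xi .
\end{equation}
It is a \emph{Kostant bundle} if, for all $p\in U$, each $\xi\in\fg_p$ acts on $L_p$ by $i\mu^\xi(p)$.
\end{Definition}

\begin{Example}\label{log}
For a log symplectic form with normal crossings, as in \cite{LLSS}, one has $\mu=\bar\mu+\sum_jc_j\log|x_j|$. Here $\bar\mu$ is smooth, the $c_j$ are the modular weights up to sign, and $|x_j|$ vanishes on a hypersurface $Z_j$ and equals $1$ outside an invariant tubular neighborhood of it. Take for $Z$ the union of the $Z_j$ with $c_j\ne0$. Each $c_j$ is orthogonal to the isotropy algebras in the neighborhood of $Z_j$, which gives (\ref{poles}). Properness means that the nonzero $c_j$ meeting at a point lie in an open half-space, so the poles are one-sided. The line bundle of \cite{LLSS} has isotropy weights $\bar\mu$, and is therefore a Kostant bundle. The spaces of \cite{GMW,BLS} are special cases.

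For a $b^k$-form with smooth $Z$ the polar part of $\mu$ also contains terms $c\,x^{-j}$. Then (\ref{poles}) still holds, and the poles are one-sided exactly when the leading term is even in $x$.
\end{Example}

\begin{Theorem}\label{weights}
Every prequantum bundle is a Kostant bundle.
\end{Theorem}

\begin{proof}
Take $\nabla^0$ in (\ref{contra}) to be defined on all of $M$. Then $\cL_\xi=-\nabla^0_{\xi_M}+i\Phi^\xi$ for a smooth map $\Phi:M\to\fg$, and (\ref{kostant}) says that
$$X\mu=\mu-\Phi\qquad\text{on }U.$$
Let $F$ be a component of $M^\xi$ which meets $U$. The torus generated by $\xi$ acts on $L|_F$ by a single character, so $\Phi^\xi$ has a constant value $\ell$ on $F$. We must show that $\mu^\xi=\ell$ on $F\cap U$.

Put $h=(1+|\mu|^2)^{1/2}$. Then $Xh=h-(1+\la\mu,\Phi\ra)/h$, so $|Xh-h|\le c$ for some constant $c$. For $\delta>0$ and either sign, let
$$f=\pm(\mu^\xi-\ell)-\delta h .$$
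By (\ref{poles}), $\mu^\xi/h$ tends to zero as we approach $Z$ within $F$. Hence $f$ attains its maximum over $F\cap U$ at some point $q$. The covector $df_q$ is invariant under $\exp(t\xi)$ and vanishes on the fixed subspace $T_qF$, so it is zero. Therefore
$$0=(Xf)(q)=f(q)+\delta\,(h-Xh)(q),$$
and $f\le c\delta$ on all of $F\cap U$. Now let $\delta\to0$.
\end{proof}

If a Kostant bundle exists, then $\mu$ is \emph{abstract}: for every $\xi$, the function $\mu^\xi$ is locally constant on $M^\xi\cap U$. We assume from now on that $\mu$ is abstract.

If $\cO$ is a coadjoint orbit, with the inclusion $\nu:\cO\to\fg$ as moment map, then $M\times\cO$ is a Hamiltonian $G$-space with poles along $Z\times\cO$. Its moment map $\mu+\nu$ is abstract, and its poles are one-sided if those of $M$ are.

\begin{Lemma}\label{local}
Let $p\in U$ and $\xi\in\fg_p$, and let $N=\xi\cdot T_pM$ be the normal space to $M^\xi$.
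\begin{enumerate}
\item $d\mu^\xi_p=0$, and $d\mu_p$ maps both $T_pM$ and $\im\ps_p$ onto $\fg_p^\perp$.
\item $\pi_p$ induces a symplectic form $\omega_N$ on $N$, and on $N$ the Hessian of $\mu^\xi$ is the nondegenerate form $H(v,w)=\omega_N(\xi v,w)$.
\item There is $\delta>0$, independent of $p$ and $\xi$, such that $\mu^\xi(p)=0$ if $|\mu(p)|<\delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The covector $d\mu^\xi_p$ is $\xi$-invariant and vanishes on $T_pM^\xi$, so it is zero. Thus $\im d\mu_p\subset\fg_p^\perp$. If $\eta$ is orthogonal to $d\mu_p(\im\ps_p)$, then $\eta_M(p)=\ps d\mu^\eta_p=0$ by skew-symmetry. This proves (1).

Linearizing $\xi_M=\ps d\mu^\xi$ at $p$ now gives $\xi v=\ps_p(H(v,\cdot))$. The maps $\xi$, $\ps_p$ and $H$ respect the splitting $T_pM=T_pM^\xi\oplus N$, and $\xi$ is invertible on $N$. This proves (2).

For (3), cover the compact set $\mu^{-1}(0)$ by finitely many tubes in $U$, given by the slice theorem and centered on orbits in $\mu^{-1}(0)$. By properness they cover $\{|\mu|<\delta\}$ for some $\delta$. If $p$ lies in a tube, the radial segment from $p$ to the central orbit is fixed by $\xi$, and $\mu^\xi$ is constant along it.
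\end{proof}

Choose a $\xi$-invariant complex structure $J$ on $N$ compatible with $\omega_N$, and write the complex trace of $\xi$ on $N$ as $i\tau_p(\xi)$. For a real representation $V$ of the torus generated by $\xi$, let $n(V)$ be half the sum of the absolute values of the eigenvalues of $\xi$. On a complex line where $\xi=sJ$ we have $H(v,v)=-s\,\omega_N(v,Jv)$. So for any invariant splitting of $N$ into subspaces $N_\pm$ on which $H$ is positive and negative definite,
\begin{equation}\label{tau}
\tau_p(\xi)=n(N_-)-n(N_+).
\end{equation}
Indeed, the right side depends only on the signatures of $H$ on the eigenspaces of $\xi^2$.

Now let $\Psi$ be any equivariant map to $\fg$, and let $p$ be a point where $\beta=\Psi(p)$ lies in $\fg_p$. The map $d\Psi_p$ sends $N=\beta\cdot T_pM$ into $[\beta,\fg]$, and sends $\eta_M(p)$ to $[\eta,\beta]$. Hence
\begin{equation}\label{split}
N=\fo\oplus N',\qquad \fo=\{\eta_M(p):\eta\in[\beta,\fg]\},\qquad N'=N\cap\ker d\Psi_p ,
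\end{equation}
and $\fo\cong[\beta,\fg]$. For $\Psi=\mu$ these points are the critical points of $|\mu|^2$, by Lemma \ref{local}. The Hessian of $\mu^\beta$ satisfies $H(v,\eta_M)=\la[\eta,d\mu(v)],\beta\ra$. So $\fo$ and $N'$ are $H$-orthogonal, and $H(\eta_M,\eta_M)=-|[\eta,\beta]|^2$. Splitting $N'=N'_+\oplus N'_-$ as above, we get
\begin{equation}\label{taubeta}
\tau_p(\beta)=n(\fo)+n(N'_-)-n(N'_+).
\end{equation}
The next result is due to Kirwan \cite{Ki} in the symplectic case.

\begin{Proposition}\label{connected}
A critical point of $f=|\mu|^2$ with $N'_-=0$ is a local minimum. On each component of $U$, the sets $\{f\le c\}$ are connected and every local minimum of $f$ is a global one.
\end{Proposition}

\begin{proof}
Let $p$ be critical and $\beta=\mu(p)$. By (\ref{split}), $Y=\mu^{-1}(\fg_\beta)$ is a submanifold near $p$ which contains $M^\beta$, has tangent space $T_pM^\beta\oplus N'$, and is transverse to the orbit of $p$. If $N'_-=0$, the Morse--Bott lemma gives $\mu^\beta\ge|\beta|^2$ on $Y$ near $p$. Then $|\mu|\ge|\beta|$ near $p$ in $Y$, and by invariance near $p$ in $M$. If $N'_-\ne0$, the Hessian $2H+2|d\mu|^2$ of $f$ is negative definite on $N'_-$, which has dimension at least two.

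So a point $q$ which is not a local minimum is either regular, or has a Hessian which is negative definite on a plane. Such points form an open set. In the second case the Morse lemma with parameters writes $f=f(q)-|x|^2+h(y)$ with $x\in\R^2$ and $h(0)=0$. In both cases $q$ lies in the closure of $\{f<f(q)\}$, and has a neighborhood which meets this set in a connected set. (In the second case, push $x$ radially out to a fixed circle.) It also follows that the local minima at level $c$ form an open and closed subset $B_c$ of $\{f\le c\}$.

Work on one component of $U$, and let $p_0,p_1\in\{f\le c\}$. By properness there is a least $c'\ge c$ such that they lie in one component $F$ of $\{f\le c'\}$. Suppose $c'>c$. Then $F$ misses $B_{c'}$. So each point of $F$ lies in the closure of exactly one component of $\{f<c'\}$, and this component is locally constant along $F$. Hence a path in $\{f<c'\}$ joins $p_0$ to $p_1$, contrary to the choice of $c'$. Thus $\{f\le c\}$ is connected. If $B_c$ is nonempty it is therefore all of $\{f\le c\}$, and $c$ is the minimum of $f$.
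\end{proof}

\begin{Corollary}\label{convex}
If $G$ is a torus and $M$ has a prequantum bundle, then on each component of $U$ the map $\mu$ has connected fibers and convex image.
\end{Corollary}

\begin{proof}
Apply Proposition \ref{connected} to $\mu-\zeta$, for $\zeta\in\fg$. The set where $|\mu-\zeta|$ is least is connected, and in particular so are the fibers. At a point $p$ of this set, $\mu(p)-\zeta$ equals its own projection to $\fg_p$. That projection is locally constant on the fixed set of $\fg_p$, so $\mu(p)$ has only countably many possible values, and hence only one. Thus every $\zeta$ has a unique nearest point in the image, which is closed. By Motzkin's theorem a set with this property is convex.
\end{proof}

\section{Geometric quantization}

\subsection{Dirac operators}
Let $\Gamma$ be a Hausdorff Lie groupoid over $M$, with target map $r$, source fibers $\Gamma_x$, algebroid $A$ and anchor $a$. Sections of $A$ are right-invariant vector fields on the source fibers. The reader interested only in Fredholm indices may take the pair groupoid $M\times M$, for which $A=TM$ and every $\Gamma_x$ is $M$.

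Suppose given a morphism $G\ltimes M\to\Gamma$ covering the identity of $M$. Then $G$ acts on each $\Gamma_x$ by left multiplication. This action commutes with right translations, so $G$ acts on $A$, and $\xi\in\fg$ generates a section $\xi_A$ of $A$. We call $\Gamma$ \emph{admissible} if, for $p\in U$,
$$\im\ps_p\subset a(A_p)\qquad\text{and}\qquad\xi_A(p)=0\ \text{ for }\xi\in\fg_p.$$
The pair groupoid is always admissible.

At a zero $p$ of $\xi_A$, let $\partial\xi_A:T_pM\to A_p$ be the derivative. Then $\xi$ acts on $A_p$ by $\partial\xi_A\circ a$ and on $T_pM$ by $a\circ\partial\xi_A$. So it acts trivially on the kernel and cokernel of the anchor, and the anchor identifies $\xi\cdot A_p$ with $N=\xi\cdot T_pM$.

Assume that $A$ has even rank,\footnote{Otherwise replace $\Gamma$ by its product with the group $\R$. The index then lies in $K_1$.} and give it an invariant metric. Let $E\to M$ be a graded, Hermitian, equivariant Clifford module for $A$, with $c(v)^2=-|v|^2$. An invariant Clifford connection defines a Dirac operator $D=\sum_jc(e_j)\nabla_{e_j}$ on $r^*E$ over each $\Gamma_x$. The compactly supported smooth sections of $r^*E$ complete to a Hilbert module $\cE$ over the reduced algebra $C^*_r(\Gamma)$. The norm of an operator on $\cE$ is the supremum of its norms on the spaces $L^2(\Gamma_x,r^*E)$. All our estimates will be made on these spaces, uniformly in $x$.

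\begin{RefTheorem}[\cite{Vas}]\label{vassout}
Since $M$ is compact, the closure of $D$ is a regular self-adjoint operator on $\cE$ with compact resolvent.
\end{RefTheorem}

Thus $D$ has an equivariant index
$$\ind D\in K_0(C^*_r(\Gamma))\otimes R(G).$$
It is a finite combination of the $V_\lambda$, and the coefficient $(\ind D)^G$ of the trivial representation is the index of $D$ on $\cE^G$. For the pair groupoid the coefficients are integers, and this is the usual index.

\subsection{Polarizations}
Suppose that $E$ is a \emph{spinor bundle}, that is, fiberwise irreducible. Let $\xi_A(p)=0$, let $b$ be the action of $\xi$ on $A_p$, and let $i\tau^E_p(\xi)$ be its action on the determinant line of the spin$^c$ structure. Then $\xi$ acts on $E_p$ by
\begin{equation}\label{spin}
\tfrac14\sum_jc(e_j)c(be_j)+\tfrac i2\,\tau_p^E(\xi).
\end{equation}

\begin{Definition}
A \emph{polarization} of $M$ is an admissible groupoid with an equivariant spinor bundle $S$ such that $\tau^S_p(\xi)=\tau_p(\xi)$ for all $p\in U$ and $\xi\in\fg_p$. Given also a Kostant bundle $L$, the \emph{quantization} $Q(M)$ is the index of the Dirac operator of $S\otimes L$.
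\end{Definition}

\begin{Example}\label{algebroid}
Let $\pi$ come from a symplectic algebroid $(A,\omega)$, with $\iota(\xi_A)\omega=a^*d\mu^\xi$ on $U$. By Lemma \ref{local}(1), any Hausdorff groupoid integrating $A$ and the action is admissible. The anchor identifies $\xi\cdot A_p$ with $(N,\omega_N)$ symplectically. So for a compatible invariant complex structure on $A$, the complex exterior algebra $S=\wedge A$ is a polarization, and it is canonical up to homotopy.
\end{Example}

\begin{Example}\label{stable}
Suppose that such an $A$ has an equivariant isomorphism $A\oplus\R^2\cong TM\oplus\R^2$. The resulting spin$^c$ structure on $M$ has the same determinant line, so it is a polarization on the pair groupoid. These are the structures used in \cite{LLSS}.

Another source is an invariant stable almost complex structure $J$ with $\alpha(J\ps\alpha)\ge0$ for all $\alpha$. Then $H$ is negative semidefinite on the part of $N$ with positive $J$-weights, and positive semidefinite on the rest. Since $H$ is nondegenerate this determines its signatures, and (\ref{tau}) shows that $J$ gives a polarization.
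\end{Example}

We polarize $M\times\cO$ by $\Gamma\times(\cO\times\cO)$ and $S\boxtimes S_\cO$, where $S_\cO$ comes from the K\"ahler structure of $\cO$. This does not change the $K$-theory group. The kernel of the Dirac operator $D_\cO$ of $S_\cO$ consists of the constants. If $\lambda$ is a dominant weight, the orbit $\cO_{-\lambda}$ of $-\lambda$ has a Kostant bundle, and the Borel--Weil--Bott theorem gives
\begin{equation}\label{shift}
Q(M\times\cO_{-\lambda})=Q(M)\otimes V_\lambda^* .
\end{equation}

\subsection{Reduced spaces}\label{reduced}
Call $\varepsilon$ a \emph{clean} value of $\mu$ if $\mu^{-1}(\varepsilon)$ is a submanifold with tangent bundle $\ker d\mu$. Regular values are clean.

Suppose that $0$ is clean, and put $C=\mu^{-1}(0)$. By Lemma \ref{local}(1), the spaces $\fm_p=\fg_p^\perp$ form a vector bundle $\fm$ over $C$. So $M_0=C/G$ is a compact orbifold. The bracket of invariant functions makes it a Poisson orbifold, and $L$ descends to it.

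For admissible $\Gamma$ the map $d\mu\circ a:A|_C\to\fm$ is onto, and its kernel contains the vectors $w_\eta=\eta_A(p)$ for $\eta\in\fm_p$. Choose an invariant right inverse $\eta\mapsto v_\eta$, and an invariant splitting
\begin{equation}\label{three}
A|_C=A_0\oplus w(\fm)\oplus v(\fm),\qquad A_0\oplus w(\fm)=\ker(d\mu\circ a).
\end{equation}
Use a metric for which the splitting is orthogonal and $v,w$ are isometries. For a Clifford module $E$ put
$$E_0=\bigcap_{\eta\in\fm}\ker\big(c(w_\eta)+ic(v_\eta)\big)\subset E|_C .$$
This is a graded Clifford module for $A_0$, and $E|_C\cong E_0\otimes\wedge(\fm\otimes\C)$. Let $D_0$ be the symmetric part of the operator $\sum c(e_j)\nabla_{e_j}$, summed over a frame of $A_0$ and acting on invariant sections of $r^*E_0$ over $\Gamma_x\cap r^{-1}(C)$. Up to a term of order zero, it is the Dirac operator of the orbifold $(\Gamma_x\cap r^{-1}(C))/G$. The proof of Proposition \ref{clean} shows that it has an index in $K_0(C_r^*(\Gamma))$, independent of the choices. For $E=S\otimes L$ we define
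$$Q(M_0)=\ind D_0 .$$
For the pair groupoid this is the index of a Dirac operator on $M_0$. In Example \ref{algebroid}, $A_0$ is the reduced symplectic algebroid (see \cite{LLSS2}) and $E_0=\wedge A_0\otimes L$.

If $0$ is not clean we shift it, as in \cite{MS}. Let $U_1,\dots,U_k$ be the components of $U$ which meet $\mu^{-1}(0)$, and let $\delta$ be as in Lemma \ref{local}. Each $\mu|_{U_j}$ has a clean value $\varepsilon_j$ in its image with $|\varepsilon_j|<\delta$. To see this, let $m$ be the largest rank of $d\mu$ on $U_j\cap\{|\mu|<\delta\}$. The image of this set has positive $m$-dimensional Hausdorff measure, while the image of its points of lower rank has measure zero \cite[3.4.3]{F}. Any remaining value is clean by the constant rank theorem.

The zero level of $\mu+\nu$ in $U_j\times\cO_{-\varepsilon_j}$ is then clean, with quotient $(U_j\cap\mu^{-1}(\varepsilon_j))/G_{\varepsilon_j}$. We define $Q(M_0)$ as the sum over $j$ of the indices of the operators $D_0$ on these quotients, formed from $(S\otimes L)\boxtimes S_\cO$. By Proposition \ref{zero} below, the sum does not depend on the $\varepsilon_j$.

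Finally we put $Q(M_\lambda)=Q((M\times\cO_{-\lambda})_0)$. The \emph{formal quantization} of $M$ is the possibly infinite sum
$$Q^{\rm formal}(M)=\sum_\lambda Q(M_\lambda)\,V_\lambda .$$

\section{Localization properties}

Let $E$ be a Clifford module and $\Psi:M\to\fg$ a smooth equivariant map. Put $\kappa(p)=\Psi(p)_A(p)$ and
$$D_t=D+it\,c(\kappa).$$
We have $\cL_\xi=-\nabla_{\xi_A}+m(\xi)$ for a skew-adjoint endomorphism $m(\xi)$ of $E$, which at a zero of $\xi_A$ is the action of $\xi$ on the fiber. Thus $\nabla_\kappa u=m(\Psi)u$ for invariant $u$.

For an endomorphism $K$ of $A_p$, let $\|K\|_1$ be its trace norm, and let $q(K)$ be the self-adjoint part of $i\sum_jc(e_j)c(Ke_j)$. This depends only on the skew part of $K$. Putting the skew part in normal form, we see that
\begin{equation}\label{qnorm}
\|q(K)\|\le\|K_{\rm skew}\|_1\le\|K\|_1 .
\end{equation}
Since $Dc(\kappa)+c(\kappa)D=\sum_jc(e_j)c(\nabla_{e_j}\kappa)-2\nabla_\kappa$, invariant sections satisfy
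\begin{equation}\label{square}
\|D_tu\|^2=\|Du\|^2+t^2\big\||\kappa|u\big\|^2+t\la Bu,u\ra,\qquad B=q(\nabla\kappa)-2i\,m(\Psi).
\end{equation}

Call $p\in M$ \emph{essential} if $\kappa(p)=0$ and the operator $\|\nabla\kappa\|_1+B$ on $E_p$ is not positive definite. The essential points form a closed invariant set.

\begin{Lemma}\label{gap}
Let $F\subset M$ be compact and contain no essential point. There is $c>0$ such that $\|D_tu\|^2\ge ct\|u\|^2$ for large $t$ and all invariant $u$ supported over $F$.
\end{Lemma}

\begin{proof}
At a zero of $\kappa$ in $F$ there is an endomorphism $\Theta$, of norm less than one, with $\tr(\Theta\nabla\kappa)+B>0$. This condition is open, and it is convex in $\Theta$. So a partition of unity gives a smooth endomorphism $\Theta$ of $A$, of norm less than one, which satisfies it at all such zeros. Expand the inequality $\|\nabla u+t\,\Theta\kappa\otimes u\|^2\ge0$ and integrate by parts. With (\ref{square}) and the Lichnerowicz formula this gives
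$$\|D_tu\|^2\ge\int\Big\la\Big(t^2\big(|\kappa|^2-|\Theta\kappa|^2\big)+t\big(\dv(\Theta\kappa)+B\big)-c_0\Big)u,u\Big\ra$$
for a constant $c_0$. At a zero of $\kappa$ we have $\dv(\Theta\kappa)=\tr(\Theta\nabla\kappa)$, so the coefficient of $t$ is positive near the zeros in $F$. The coefficient of $t^2$ is nonnegative, and is bounded away from zero on the rest of $F$.
\end{proof}

\begin{Lemma}\label{criterion}
Let $E$ be a spinor bundle, let $\kappa(p)=0$, and put $\beta=\Psi(p)$. In the notation of (\ref{split}), $p$ is inessential if
$$\tau^E_p(\beta)+n(N')-n(\fo)>0 .$$
\end{Lemma}

\begin{proof}
Let $b$ be the action of $\beta$ on $A_p$, and put $K=(\nabla\kappa)_p$. Then $K$ commutes with $b$, and $Kv=bv+(d\Psi(av))_A$. So $K=b$ on $N'$. Also $K=0$ on $\fo$, since $\kappa$ vanishes along the orbit. By (\ref{spin}),
$$B_p=q(K-b/2)+\tau^E_p(\beta).$$
By (\ref{qnorm}) it is enough to show that
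$$\|K\|_1-\|(K-b/2)_{\rm skew}\|_1\ge n(N')-n(\fo),$$
and we can do this separately on each eigenspace of $b^2$. On $\ker b$ it follows from (\ref{qnorm}).

Consider the eigenspace where $b^2=-s^2$, with $s>0$. There $K=bP$, where $P$ is the projection onto $N'$ along $\fo$; it need not be orthogonal. The symmetric part $P'$ of $2P-1$ is positive definite on $N'$ and negative definite on $\fo$. So $P'$ is invertible, and $\sigma=\operatorname{sign}P'$ has trace $\dim N'-\dim\fo$. Since $b/s$ is orthogonal, skew and commutes with $P$,
$$\|(K-b/2)_{\rm skew}\|_1=\tfrac s2\|P'\|_1=\tfrac s2\tr\big(\sigma(2P-1)\big),\qquad \|K\|_1\ge s\tr(\sigma P).$$
The difference is at least $\frac s2\tr\sigma=n(N')-n(\fo)$.
\end{proof}

Suppose that $\Psi$ is an abstract moment map for $\pi$ near $p$. Let $E=S\otimes L'$, where $S$ is a polarization and $L'$ is a line bundle on whose fiber at $p$ the element $\beta$ acts by $i\ell$. Then $\tau^E_p(\beta)=\tau_p(\beta)+2\ell$, and by (\ref{taubeta})
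\begin{equation}\label{test}
p\ \text{ is inessential if }\ \ell+n(N'_-)>0 .
\end{equation}

We next divide the index among the essential points. Let $\gamma$ be the grading operator, and let $R_t=(t^{-1/4}D_t+i)^{-1}$, acting on $\cE^G$. Let $f$ be a smooth invariant function on $M$. Since $[D_t,f]$ does not depend on $t$, we have $\|D_tfR_t\|=O(t^{1/4})$. Together with Lemma \ref{gap} this shows that, as $t\to\infty$,
\begin{equation}\label{asymp}
\|[f,R_t]\|\to0,\qquad\text{and}\quad\|fR_t\|\to0\ \text{ if $\supp f$ has no essential point.}
\end{equation}

Let $\chi:M\to[0,1]$ be smooth and invariant, with no essential point in $\supp\chi(1-\chi)$. The operator $h_t=\gamma(1-2i\chi R_t\chi)$ is self-adjoint, and $h_t-\gamma$ is compact. By (\ref{asymp}),
$$h_t^2=1-4\chi R_t^*(1-\chi^2)R_t\chi\longrightarrow1 .$$
For large $t$, the positive spectral projections of $\gamma$ and $h_t$ therefore define a difference class
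$$I(\chi,E,\Psi)=[\gamma_+]-[(h_t)_+]\in K_0(C^*_r(\Gamma)).$$
It does not depend on $t$, and it is unchanged if $h_t$ is altered by compact self-adjoint operators tending to zero. In particular it is unchanged by uniformly bounded perturbations of $D_t$, such as a change of connection.

\begin{Lemma}\label{props}
The class $I(\chi,E,\Psi)$ has the following properties.
\begin{enumerate}
\item It depends on $\chi$ only through the set of essential points where $\chi=1$. It is additive in this set and in $E$, and $I(1,E,\Psi)=(\ind D)^G$.
\item It depends only on the restrictions of $E$ and $\Psi$ to a neighborhood of $\supp\chi$.
\item It is constant under smooth homotopies of $\Psi$ and of the metric, as long as $\supp\chi(1-\chi)$ has no essential point.
\item If $\kappa$ has no zero on $\supp\chi(1-\chi)$, it equals the class $I(\chi,E\boxtimes S_\cO,\Psi)$ formed on $M\times\cO$.
\end{enumerate}
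\end{Lemma}

\begin{proof}
(1) If $\chi=\chi'$ near the essential set, then $(\chi-\chi')R_t\to0$. If $\chi$ and $\chi'$ have disjoint supports, then $\chi R_t\chi'\to0$, and the two perturbations of $\gamma$ act on orthogonal submodules. For $\chi=1$ we have the usual expression of the index of $D_t$ through its Cayley transform.

(2) Let $R'_t$ come from a second set of data. Choose $f$ equal to $1$ on $\supp\chi$ and supported where the data agree. Then $R_tf-fR'_t=O(t^{-1/4})$, so $\chi R_t\chi-\chi R'_t\chi\to0$.

(3) Run the homotopy forward and back, so that it is parametrized by a circle. Apply the construction to the product of $\Gamma$ with the unit groupoid of the circle. The two classes are the images of one element of $K_0(C(S^1)\otimes C^*_r(\Gamma))$ under homotopic evaluation maps.

(4) Multiply the metric of $\cO$ by $\Lambda^{-2}$, where $1\le\Lambda\le t$. The deformed operator on $M\times\cO$ becomes
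$$D_t+\gamma\big(\Lambda D_\cO+it\Lambda^{-1}c(\Psi_\cO)\big).$$
For this operator the term $B$ of (\ref{square}) is bounded uniformly in $\Lambda$. So its square is at least $t^2|\kappa|^2-O(t)$ on invariant sections, and $h_t^2\to1$ uniformly in $\Lambda$. We may therefore compute the class at $\Lambda=t$. There the last term is uniformly bounded and can be dropped. The remaining terms $D_t$ and $t\gamma D_\cO$ anticommute. Hence the resolvent tends to zero on the orthogonal complement of $\ker D_\cO=\C$, and on $\ker D_\cO$ it is $R_t$.
\end{proof}

Let $C$ be a compact invariant set with a neighborhood which has no essential point outside $C$. We write $I(C,E,\Psi)$ for the class given by any $\chi$ which is supported in this neighborhood and equals $1$ near $C$. By (2), $\Psi$ need only be defined near $C$.

\begin{Proposition}\label{clean}
Let $\Gamma$ be admissible, and let $C$ be an open and closed subset of $\mu^{-1}(0)$ along which $0$ is clean. Then $I(C,E,\mu)=\ind D_0$.
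\end{Proposition}

\begin{proof}
We first choose convenient data near $C$. Extend the map $v$ of (\ref{three}) to an equivariant linear map from $\fg$ to the sections of $A$. For $y\in r^{-1}(C)$ and $\eta\in\fm_{r(y)}$, apply to $y$ the time-one flow of $v_\eta$. This identifies a small disc bundle in $r^*\fm$ with $r^{-1}(W)$, where $W$ is a tubular neighborhood of $C$. The identification preserves source fibers, and commutes with $G$ and with right translations. In these coordinates $\mu=\eta+O(|\eta|^2)$. Any convex combination of $\mu$ and $\eta$ has $\kappa=w_\eta+O(|\eta|^2)$, which near $C$ vanishes only on $C$. By Lemma \ref{props} we may take $\Psi=\eta$, and we may choose the metric freely.

Choose an invariant Euclidean connection on $\fm$, in the directions $A_0\oplus w(\fm)$, such that the vector field generated by each $\zeta\in\fm_p$ is horizontal over $p$. This prescribes the connection in the directions $w(\fm)$, and in the directions $A_0$ it is arbitrary. Splitting into horizontal and vertical vectors identifies $A|_W$ with the pullback of $A|_C$. Use the pullback metric, and identify $E|_W$ with the pullback of $E|_C$. Pull back also an invariant Hermitian connection on $E|_C$ which is compatible with Clifford multiplication, with the splitting (\ref{three}), and with the chosen connection on both copies of $\fm$.

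Now $\kappa=w_\eta$. On invariant sections, differentiation in the directions $w(\fm)$ has order zero. So on invariant sections over $W$,
$$D_t=D'+D''_t+O(1),\qquad D''_t=\sum_k\Big(c(v_k)\frac{\partial}{\partial\eta_k}+it\,\eta_k\,c(w_k)\Big).$$
Here $D'=\sum c(e_j)\nabla_{e_j}$ is summed over a frame of $A_0$, the index $k$ refers to an orthonormal frame of $\fm$, and $O(1)$ is a bundle map independent of $t$. The operator $D''_t$ is parallel, so it anticommutes with $D'$. Its square is the harmonic oscillator
$$\sum_k\Big(-\frac{\partial^2}{\partial\eta_k^2}+t^2\eta_k^2+it\,c(v_k)c(w_k)\Big).$$
On each fiber of $\fm$ this has kernel $e^{-t|\eta|^2/2}E_0$, and it is at least $2t$ on the orthogonal complement.

Take $\chi$ supported in $W$. Let $j_t$ multiply invariant sections of $r^*E_0$ by the Gaussian $e^{-t|\eta|^2/2}$, cut off radially inside $\{\chi=1\}$ and normalized in $L^2$. It is an adjointable isometry from the Hilbert module of such sections into $\cE^G$, and
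\begin{equation}\label{inter}
\|D_tj_t-j_tD_0\|=O(1).
\end{equation}
So $D_t$ has a bounded commutator with the projection $j_tj_t^*$. Up to a bounded operator, $D_0$ is thus a direct summand of $D_t$. By Theorem \ref{vassout} it is regular and self-adjoint with compact resolvent, and it has an index. Put $R^0_t=(t^{-1/4}D_0+i)^{-1}$. Then (\ref{inter}) gives $j_t^*R_t-R^0_tj_t^*\to0$.

Let $u=\chi R_tu_1$ with $\|u_1\|\le1$, so that $\|u\|\le 1$ and $\|D_tu\|=O(t^{1/4})$. The operator $D'$ is symmetric up to order zero and anticommutes with $D''_t$. Hence
$$\|D''_tu\|^2\le\|(D'+D''_t)u\|^2+O(\|D''_tu\|),$$
and $\|D''_tu\|=O(t^{1/4})$. The component of $u$ orthogonal to $\ker D''_t$ is therefore $O(t^{-1/4})$, which shows that $(1-j_tj_t^*)\chi R_t\to0$. Since $\chi j_t=j_t$, we conclude that
$$\chi R_t\chi-j_tR^0_tj_t^*\to0 .$$
The class defined by $\gamma(1-2i\,j_tR^0_tj_t^*)$ is $\ind D_0$.
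\end{proof}

\section{Quantization and reduction of Poisson manifolds}

Fix a polarization $(\Gamma,S)$ and a Kostant bundle $L$, and put $E=S\otimes L$. We begin with the contribution of the zero level, clean or not.

\begin{Proposition}\label{zero}
For any choice of the shifts $\varepsilon_j$ in \S\ref{reduced}, we have $I(\mu^{-1}(0),E,\mu)=Q(M_0)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{local}(3), the zeros of $\kappa$ in $\{|\mu|<\delta\}$ lie in $\mu^{-1}(0)$. So the left side is defined, and by additivity we can treat one $U_j$ at a time. Choose $\chi$ supported in $U_j\cap\{|\mu|<\delta\}$ and equal to $1$ near $U_j\cap\{|\mu|\le|\varepsilon_j|\}$.

On $U_j\times\cO_{-\varepsilon_j}$ consider the maps $\mu+s\nu$, for $0\le s\le1$. At a zero $(p,\nu)$ of the associated $\kappa$, the element $\beta=\mu(p)+s\nu$ lies in $\fg_p$. If $|\mu(p)|<\delta$, Lemma \ref{local}(3) gives
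\begin{equation}\label{orth}
\la\mu(p),\beta\ra=0,
\end{equation}
and so $|\mu(p)|\le|\varepsilon_j|$. By parts (4) and (3) of Lemma \ref{props},
$$I(\chi,E,\mu)=I(\chi,E\boxtimes S_\cO,\mu+\nu).$$

Now take $s=1$, and consider a zero over $\supp\chi$ with $\beta\ne0$. The function $|\mu+\nu|^2$ vanishes somewhere on the connected manifold $U_j\times\cO_{-\varepsilon_j}$. So by Proposition \ref{connected} our zero is not a local minimum, and $N'_-\neq0$. By (\ref{orth}), $\beta$ acts trivially on $L_p$. Hence the zero is inessential, by (\ref{test}). Only the clean zero level of $\mu+\nu$ remains, and Proposition \ref{clean} applies to it.
\end{proof}

\begin{Theorem}\label{main}
Let $M$ be a compact Poisson manifold with a Hamiltonian action of a compact connected Lie group $G$, whose moment map has no poles or one-sided poles. For any polarization, and any prequantum bundle or Kostant bundle,
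$$Q(M)=\sum_\lambda Q(M_\lambda)\,V_\lambda .$$
In particular the formal quantization is a finite sum. For the pair groupoid it is the index of a Fredholm operator on $M$.
\end{Theorem}

\begin{proof}
By Theorem \ref{weights} we may assume that $L$ is a Kostant bundle. By (\ref{shift}) it is enough to show that $Q(M)^G=Q(M_0)$.

We first modify $\mu$ near its poles. For $p\in Z$, one-sidedness gives a $\zeta$ with $\la\zeta,\cdot\ra>1$ on $\Sigma_p$. By (\ref{poles}) we can take $\zeta\in\fg_p^\perp$. There is then a one-form $\theta$ with $\theta(\xi_M)(p)=\la\zeta,\xi\ra$ for all $\xi$. Write $\mu_M$ for the invariant vector field $x\mapsto\mu(x)_M(x)$. At all points of $U$ near $p$ we have
$$\theta(\mu_M)\ge|\mu|>0 .$$
This condition is convex in $\theta$. A partition of unity and averaging therefore give an invariant one-form $\theta$ on $M$ which satisfies it on $U\cap W$, for some invariant open neighborhood $W$ of $Z$.

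Define $\vartheta:M\to\fg$ by $\vartheta^\xi=\theta(\xi_M)$. Then $\la\vartheta,\mu\ra\ge|\mu|$ on $U\cap W$. Since $U$ is dense, $|\vartheta|\ge1$ on $W$. Choose an invariant function $f:M\to[0,1]$ which is $0$ near $Z$ and $1$ near $M-W$, and put
$$\Psi=f\mu+(1-f)\vartheta .$$
This is smooth on $M$. On $W$ we have $\theta(a\kappa)=f\la\vartheta,\mu\ra+(1-f)|\vartheta|^2>0$. So every zero of $\kappa$ lies in $M-W$, near which $\Psi=\mu$.

At a zero $p$ with $\beta=\mu(p)\ne0$, the element $\beta$ acts on $L_p$ by $i|\beta|^2$. Such a zero is inessential, by (\ref{test}). Lemma \ref{props}(1) and Proposition \ref{zero} now give $Q(M)^G=I(\mu^{-1}(0),E,\mu)=Q(M_0)$.
\end{proof}

For the $b$-symplectic manifolds of \cite{GMW}, the polarization of Example \ref{stable} agrees off $Z$ with the symplectic one, except that the grading is reversed where the symplectic orientation differs from that of $M$ \cite{LLSS}. Thus $Q(M_\lambda)$ is the signed count of \cite{GMW}, and we recover their theorem and their conjecture. By Example \ref{algebroid}, Theorem \ref{main} also applies to the canonical Dirac operator of any symplectic algebroid with a Hausdorff integration carrying the action. For a symplectic foliation it is an identity between longitudinal indices; the case of a fibration goes back to Zhang \cite{Zh}.

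\begin{Example}
Modular weights are central in $\fg$, but the directions $\Sigma_p$ need not be. Glue $\C^n$ to its symplectic blow-up of integer size $k$ along the sphere at infinity, using $x=\pm1/|z|$ as a coordinate. The form $d(\alpha/x^2)$, with $\alpha$ the contact form, makes the result a scattering symplectic manifold in the sense of \cite{Lan}. The action of $U(n)$ has one-sided poles: $\Sigma_p$ is a single point, a multiple of $i\,pp^*$. Division by a defining function identifies the scattering tangent bundle with the $b$-tangent bundle, so Example \ref{stable} gives a polarization. The two halves have formal quantizations $\bigoplus_{j\ge0}\mathrm{Sym}^j(\C^n)^*$ and $\bigoplus_{j\ge k}\mathrm{Sym}^j(\C^n)^*$, and opposite orientations. With the orientation of the first half, $Q(M)=\bigoplus_{j<k}\mathrm{Sym}^j(\C^n)^*$.
\end{Example}

Without one-sidedness the formal quantization can be infinite, as it is for the $b^2$-symplectic sphere \cite{GMW2}. For a torus it still determines the index.

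\begin{Theorem}\label{torus}
Let $G=T$ be a torus, and let $M$ be a Hamiltonian $T$-space with poles, equipped with a polarization and a Kostant bundle. There are nonzero weights $\alpha_1,\dots,\alpha_m$ such that
$$\prod_{k}(1-e^{\alpha_k})\cdot\big(Q(M)-Q^{\rm formal}(M)\big)=0 .$$
In particular, if $Q^{\rm formal}(M)$ is a finite sum, then it equals $Q(M)$.
\end{Theorem}

\begin{proof}
By (\ref{poles}), no point of $Z$ is fixed by $T$. So for $p\in Z$ the slice theorem gives a weight $\alpha\ne0$ and an equivariant function $M\to\C_\alpha$ which is nonzero at $p$. Finitely many such functions form an equivariant map from $M$ to $V=\bigoplus_k\C_{\alpha_k}$ with no zero near $Z$. Clifford multiplication by this map, normalized, identifies the trivial bundles $\wedge^{\rm even}V$ and $\wedge^{\rm odd}V$ equivariantly over a neighborhood $W$ of $Z$.

Fix a weight $\lambda$. For $J\subset\{1,\dots,m\}$ put $\lambda_J=\lambda-\sum_{k\in J}\alpha_k$ and $E_J=E\otimes\C_{-\lambda_J}$. Choose $R$ larger than all the $|\lambda_J|$, with $\{|\mu|\ge R\}\subset W$. Choose $\Psi$ equal to $\mu$ on $\{|\mu|\le R+1\}$. Let $\chi$ be supported in $\{|\mu|<R+1\}$ and equal to $1$ on $\{|\mu|\le R\}$.

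Consider the homotopy $\Psi-s\lambda_J$, for $0\le s\le1$. At a zero with $R\le|\mu|<R+1$, the number $\ell$ in (\ref{test}) for $E_J$ is
$$\la\mu-\lambda_J,\mu-s\lambda_J\ra\ge(|\mu|-|\lambda_J|)(|\mu|-s|\lambda_J|)>0 .$$
At $s=1$ it is positive at every zero in $\supp\chi$ where $\mu\ne\lambda_J$. By Lemma \ref{props} and Proposition \ref{zero}, $I(\chi,E_J,\Psi)=Q(M_{\lambda_J})$.

Hence $I(1-\chi,E_J,\Psi)$ is the coefficient of $e^{\lambda_J}$ in $Q(M)-Q^{\rm formal}(M)$. The sums of the $E_J$ with $|J|$ even and with $|J|$ odd are isomorphic over $W$. So the alternating sum of these coefficients vanishes, by Lemma \ref{props}(2). This is the first assertion. The second follows because multiplication by $1-e^{\alpha_k}$ is injective on finite sums.
\end{proof}

With half-forms, the compatibility condition on the spin$^c$ structure can be dispensed with. The following result extends a theorem of Paradan \cite{P2}, and the root estimate in its proof follows \cite{P2,PV}. Let $T$ be a maximal torus and $\rho$ half the sum of the positive roots. If $M$ has an equivariant spin structure and a prequantum bundle $L$, then by Theorem \ref{weights} the spinors twisted by $L$ satisfy the hypothesis on $E$ below.

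\begin{Theorem}\label{half}
Let $M$ have no poles or one-sided poles, and abelian isotropy algebras on a dense set. Let $\Gamma$ be admissible, and let $E$ be a spinor bundle with $\tau_p^E(\xi)=2\mu^\xi(p)$ for $p\in U$ and $\xi\in\fg_p$. If $\lambda+\rho$ is a regular value of $\mu$, then the coefficient of $V_\lambda$ in $\ind D$ is the index of the reduced Dirac operator over $\mu^{-1}(\lambda+\rho)/T$.
\end{Theorem}

\begin{proof}
Put $\zeta=\lambda+\rho$. On $\cO=\cO_{-\zeta}$, twist $S_\cO$ by the homogeneous line bundle of weight $-\lambda$. The result has index $V_\lambda^*$, and its determinant line has weights $2\nu$. The reduced operator in the statement is the one formed from the product of this bundle with $E$. By the proof of Theorem \ref{main} and Proposition \ref{clean}, we need only show that for $\Psi=\mu+\nu$ the zeros with $\beta\neq0$ are inessential.

After conjugation such a zero is $(p,-\zeta)$, with $\beta=x-\zeta$ and $x=\mu(p)\in\ft$. Near $p$ the set $Y=\mu^{-1}(\fg_x)$ is a submanifold, and $T_pM\cong\fg/\fg_x\oplus T_pY$. Since $n(\fo)=n(\fg)=n(T\cO)$, the quantity in Lemma \ref{criterion} is
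$$2|\beta|^2+n(T_pM)-n(\fg)=2|\beta|^2+n(T_pY)-n(\fg_x).$$
Let $\rho_x$ be half the sum of the positive roots of $\fg_x$, and let $\zeta'$ be the projection of $\zeta$ to their span. The projection of $\beta$ is $-\zeta'$, so $n(\fg_x)=2\la\rho_x,\zeta'\ra$. Both $\zeta'$ and $\zeta'-\rho_x$ are dominant for $\fg_x$, so
$$|\beta|^2\ge|\zeta'|^2\ge\la\rho_x,\zeta'\ra .$$
The quantity is therefore positive, unless $\beta=-\zeta'$ and $\beta$ fixes $Y$ near $p$. In that case the nearby $G_x$-conjugates of $\beta$ also fix $Y$ near $p$. They span a nonzero ideal of $[\fg_x,\fg_x]$. So the isotropy algebras are nonabelian on an open set, contrary to hypothesis.
\end{proof}

For log symplectic forms with normal crossings, our conditions on the poles follow from properness. We do not know whether this remains true for worse singularities.

\begin{Question}
Let $\pi$ be real analytic and generically nondegenerate, and suppose that its Pfaffian generates the ideal of the degeneracy locus. Does every proper moment map with poles in that locus satisfy (\ref{poles}) and have one-sided poles?
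\end{Question}

\end{document}
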